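# Primitive binomials and Cramer vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a binomial of a lattice ideal one associates the cone of all relations with the same signs. We show that if the binomial is primitive and this cone is combinatorially a cone over a product of simplices, then its exponent vector is a convex combination of the origin and of vectors given by Cramer's rule. For such binomials this proves two conjectured bounds: the degree is at most the degree of the toric variety, and the exponents are at most the largest maximal minor. We do not settle these conjectures for arbitrary binomials. As an application we obtain a sharp bound for the generators of the Ehrhart ring of a rational polytope that is combinatorially a product of simplices.

## Introduction

Let $\mathbb K$ be a field and $L\subset\mathbb Z^n$ a lattice. The lattice ideal $I_L\subset \mathbb K[x_1,\dots,x_n]$ is generated by the binomials $x^{{\bf u}^+}-x^{{\bf u}^-}$ with ${\bf u}\in L$. A nonzero vector ${\bf u}\in L$, or its binomial, is *primitive* if no ${\bf y}\in L\setminus\{{\bf 0},{\bf u}\}$ satisfies ${\bf y}^+\le{\bf u}^+$ and ${\bf y}^-\le{\bf u}^-$. The primitive binomials form the Graver basis, which contains every reduced Gröbner basis of $I_L$, see [11].

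Suppose that $I_L$ is the homogeneous ideal of a projective toric variety $X$. It is conjectured that $I_L$ is generated in degrees at most $\deg X$, see [12, Conjecture 4.1]. This weak form of the Eisenbud–Goto conjecture fails for general prime ideals [6] and holds for toric ideals of codimension two [7]. See [1] for recent work. Sturmfels proved that primitive binomials have degree at most $\operatorname{codim}X\cdot\deg X$, see [12, Lemma 4.6]. To remove the first factor he proposed comparing them with circuits multiplied by their indices. Tatakis and Thoma [13] showed that this comparison fails. One can still compare primitive vectors with the possibly larger multiples of circuits whose entries are maximal minors. We call these *Cramer vectors*.

For a single linear equation the situation is well understood. After the work of Lambert [5] and of Henk and Weismantel [4], Sissokho proved that every minimal solution lies in the convex hull of the origin and the Cramer vectors [10]. For systems of equations, Henk, Kuhlmann and Weismantel [3] conjectured a bound for Hilbert bases in terms of maximal minors, and proved it for simplicial cones and for bimodular matrices.

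The solution cone of one equation is, generically, a cone over a product of two simplices. In this paper we treat products of any number of simplices, and thus any number of equations. In Section 1 we collect the properties of Cramer vectors. In Section 2 we introduce colourings and prove the main inequality, see Theorem 2.4. The proof is a multidimensional version of the classical pigeonhole argument on partial sums. For one equation the inequality is that of Sissokho [9]. In Section 3 we deduce the conjectured bounds for cones over products of simplices, see Theorem 3.2 and Corollary 3.3. In Section 4 we apply them to rational polytopes.

Our results are partial with respect to the conjectures of [12] and [3], since not every primitive vector has a colouring, see Remark 3.4.

## 1. Cramer vectors of a lattice

Let $L$ have rank $c\geq1$ and let $r=n-c$. Fix an isomorphism
$$\Gamma:=\mathbb Z^n/L\cong\mathbb Z^r\oplus T$$
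with $T$ finite. Let ${\bf a}_i\in\mathbb Z^r$ be the first component of the class of the unit vector ${\bf e}_i$, and let $A$ be the matrix with columns ${\bf a}_i$. Then $L_{\mathbb R}=\ker A$. For ${\bf w}_0,\dots,{\bf w}_r\in\mathbb R^r$ we set
$$D_j({\bf w}_0,\dots,{\bf w}_r)=(-1)^j\det({\bf w}_0,\dots,\widehat{{\bf w}_j},\dots,{\bf w}_r),$$
where the empty determinant is $1$. By Cramer's rule $\sum_jD_j{\bf w}_j={\bf 0}$. If the $D_j$ are not all zero, then every linear relation among the ${\bf w}_j$ is a multiple of this one.

**Definition 1.1.** For a tuple $\tau=(i_0,\dots,i_r)$ of distinct indices let
$${\bf c}_\tau=|T|\sum_{j=0}^rD_j({\bf a}_{i_0},\dots,{\bf a}_{i_r})\,{\bf e}_{i_j}.$$
The nonzero vectors $\pm{\bf c}_\tau$ are the *Cramer vectors* of $L$.

They belong to $L$, because $|T|$ annihilates $T$. Let $M$ be an $n\times c$ matrix whose columns form a basis of $L$. We write $M_N$ for the submatrix with rows indexed by $N\subset[n]$, and $\Delta(L)$ for the largest absolute value of a $c\times c$ minor of $M$. For $|N|=c-1$ we define ${\bf z}_N\in\mathbb Z^c$ by
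$${\bf m}\cdot{\bf z}_N=\det\begin{pmatrix}{\bf m}\\ M_N\end{pmatrix}\qquad\text{for all row vectors }{\bf m}.$$

**Lemma 1.2.**

(a) *The Cramer vectors are the nonzero vectors $\pm M{\bf z}_N$. In particular their entries have absolute value at most $\Delta(L)$.*

(b) *If $I_L$ is the homogeneous ideal of a projective toric variety $X$, then the binomial of a Cramer vector has degree at most $\deg X$.*

*Proof.* (a) Let $J\subset[n]$ have $r$ elements. Computing the index of $L+\mathbb Z^J$ in $\mathbb Z^n$ in two ways gives
$$|T|\cdot|\det({\bf a}_i:\ i\in J)|=|\det M_{[n]\setminus J}|,$$
where both sides vanish if the index is infinite. Let $N$ be the complement of $\tau$. The vectors ${\bf c}_\tau$ and $M{\bf z}_N$ belong to $L$ and are supported in $\tau$, and their corresponding entries have equal absolute values. If ${\bf c}_\tau\ne{\bf 0}$, the relations supported in $\tau$ form a line. Hence ${\bf c}_\tau=\pm M{\bf z}_N$.

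(b) Here $T=0$, the ${\bf a}_i$ lie on an affine hyperplane, and $\deg X$ is the normalized volume of their convex hull [12, Theorem 1.4]. Let ${\bf c}=\pm{\bf c}_\tau$. If $c_i>0$, then $c_i$ is the normalized volume of the simplex $\sigma_i$ with vertices ${\bf a}_l$, $l\in\tau\setminus\{i\}$.

Suppose that $c_i,c_{i'}>0$ with $i\neq i'$, and that $\sigma_i$ and $\sigma_{i'}$ have a common interior point. The difference of its two vectors of barycentric coordinates is a multiple of ${\bf c}$ whose entries at $i$ and $i'$ have opposite signs. This is impossible. Thus these simplices have disjoint interiors, and $\sum_{c_i>0}c_i\le\deg X$. $\square$

The next lemma allows us to restrict to the support of a vector.

**Lemma 1.3.** *Let $S\subset[n]$ and suppose that $L'=L\cap\mathbb Z^S$ is nonzero. Every Cramer vector of $L'\subset\mathbb Z^S$ has a positive integer multiple which is a Cramer vector of $L$.*

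*Proof.* The group $L/L'$ is torsion-free, so we can choose $M=(M'\,|\,M'')$ where the columns of $M'$ form a basis of $L'$. The rows of $M'$ outside $S$ vanish, while the rows of $M''$ outside $S$ form a matrix of full column rank. Choose $N_0\subset[n]\setminus S$ such that $M''_{N_0}$ is square and nonsingular. If $M'{\bf z}'_N$ is a Cramer vector of $L'$, then a block determinant expansion gives
$$M{\bf z}_{N\cup N_0}=\pm\det(M''_{N_0})\,M'{\bf z}'_N.\qquad\square$$

## 2. Colourings and primitive binomials

Changing the signs of some coordinates takes primitive vectors to primitive vectors and, by Lemma 1.2(a), Cramer vectors to Cramer vectors. In this section we therefore consider a nonzero ${\bf u}\in L\cap\mathbb N^n$. It is primitive exactly when ${\bf 0}$ and ${\bf u}$ are the only ${\bf y}\in L$ with ${\bf 0}\le{\bf y}\le{\bf u}$.

**Definition 2.1.** A *colouring* of ${\bf u}$ is a partition of $\operatorname{supp}({\bf u})$ into nonempty sets $J_0,\dots,J_r$, together with a sign $\varepsilon$, such that $\varepsilon{\bf c}_\tau$ is nonzero and nonnegative for every $\tau\in J_0\times\dots\times J_r$. We call these tuples *transversals* and we set
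$$m_j=\sum_{i\in J_j}u_i,\qquad {\bf s}_j=\sum_{i\in J_j}u_i{\bf a}_i.$$

**Example 2.2.**

a) If $r=0$, then $J_0=\operatorname{supp}({\bf u})$ is a colouring. The corresponding Cramer vectors are $|T|{\bf e}_i$.

b) Let $r=1$ and suppose that not all ${\bf a}_i$ with $u_i>0$ vanish. Splitting the support according to whether ${\bf a}_i\ge0$ or ${\bf a}_i<0$ gives a colouring.

c) Let $L$ be the integer kernel of
$$A=\begin{pmatrix}4&2&-1&-2&-2&-1\\ 1&-1&3&3&-2&-4\end{pmatrix}$$
and let ${\bf u}=(1,1,1,1,1,1)$. The sets $J_0=\{1,2\}$, $J_1=\{3,4\}$, $J_2=\{5,6\}$ form a colouring, since $\det({\bf a}_i,{\bf a}_l)>0$ whenever $i\in J_j$ and $l\in J_{j+1}$, with $j$ read modulo $3$. The cone $L_{\mathbb R}\cap\mathbb R^6_{\ge0}$ is a cone over a combinatorial cube.

The sign condition passes from the vectors of each colour to their convex hulls.

**Lemma 2.3.** *Let $J_0,\dots,J_r$ be a colouring and let ${\bf w}_j\in\operatorname{conv}({\bf a}_i:\ i\in J_j)$. The numbers $\varepsilon D_j({\bf w}_0,\dots,{\bf w}_r)$ are nonnegative and not all zero. Consequently, if $\sum_jd_j{\bf w}_j={\bf 0}$, then either all $d_j\ge0$ or all $d_j\le0$.*

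*Proof.* The vector $(D_0,\dots,D_r)$ depends affinely on each ${\bf w}_j$. Hence it is a convex combination of its values at the transversals. After multiplication by $\varepsilon$, each of these values is nonnegative and nonzero, and so is their convex combination. Every relation among the ${\bf w}_j$ is a multiple of this vector. $\square$

**Theorem 2.4.** *Let ${\bf u}\in L\cap\mathbb N^n$ be primitive and let $J_0,\dots,J_r$ be a colouring of ${\bf u}$. Set $k=|T|\cdot|\det({\bf s}_1,\dots,{\bf s}_r)|$. Then*
$$m_0m_1\cdots m_r\le k, \tag{1}$$
*and*
$${\bf u}=\sum_{\tau=(i_0,\dots,i_r)}\frac{u_{i_0}\cdots u_{i_r}}{k}\;\varepsilon{\bf c}_\tau, \tag{2}$$
*where the sum runs over all transversals. In particular ${\bf u}$ lies in the convex hull of ${\bf 0}$ and the vectors $\varepsilon{\bf c}_\tau$.*

*Proof.* Lemma 2.3, applied to the vectors ${\bf s}_j/m_j$, shows that the numbers $\varepsilon D_j({\bf s}_0,\dots,{\bf s}_r)$ are nonnegative and not all zero. Since ${\bf s}_0+\dots+{\bf s}_r={\bf 0}$, they are all equal. Thus
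$$|T|\,\varepsilon D_j({\bf s}_0,\dots,{\bf s}_r)=k>0\qquad\text{for all }j.$$
Let $i\in J_j$. By multilinearity, the $i$-th entry of $\sum_\tau u_{i_0}\cdots u_{i_r}\,\varepsilon{\bf c}_\tau$ equals
$$u_i\,|T|\,\varepsilon D_j({\bf s}_0,\dots,{\bf s}_r)=ku_i.$$
This proves (2). The coefficients in (2) add up to $m_0\cdots m_r/k$, so it remains to prove (1).

For each $j$ choose a word of length $m_j$ in which each $i\in J_j$ occurs $u_i$ times. Extend it periodically to a sequence $(i_j(p))_{p\in\mathbb Z}$. Define ${\bf y}_j:\mathbb Z\to\mathbb Z^n$ by
$${\bf y}_j(0)={\bf 0},\qquad {\bf y}_j(p)-{\bf y}_j(p-1)={\bf e}_{i_j(p)}.$$
Then ${\bf y}_j(p+m_j)={\bf y}_j(p)+{\bf u}^j$, where ${\bf u}^j=\sum_{i\in J_j}u_i{\bf e}_i$. For ${\bf p}=(p_0,\dots,p_r)\in\mathbb Z^{r+1}$ let ${\bf y}({\bf p})=\sum_j{\bf y}_j(p_j)$. We claim that
$${\bf y}({\bf p}+{\bf d})-{\bf y}({\bf p})\in L\quad\Longrightarrow\quad{\bf d}\ge{\bf 0}\ \text{ or }\ {\bf d}\le{\bf 0}. \tag{3}$$
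Indeed, if $d_j\neq0$, then
$$A\big({\bf y}_j(p_j+d_j)-{\bf y}_j(p_j)\big)=d_j{\bf w}_j,$$
where ${\bf w}_j$ is the average of $|d_j|$ vectors ${\bf a}_i$ with $i\in J_j$. If $d_j=0$, the same equality holds with ${\bf w}_j={\bf a}_i$ for any $i\in J_j$. The hypothesis of (3) gives $\sum_jd_j{\bf w}_j={\bf 0}$, and the claim follows from Lemma 2.3.

Let $\Lambda\subset\Gamma$ be the subgroup generated by the classes of ${\bf u}^0,\dots,{\bf u}^r$. These classes add up to zero, so $\Lambda$ is generated by the last $r$ of them. Their projections ${\bf s}_1,\dots,{\bf s}_r$ to $\mathbb Z^r$ are linearly independent. Hence $\Lambda\cap T=0$ and $|\Gamma/\Lambda|=k$. The map ${\bf y}$ induces a map of sets
$$\mathbb Z/m_0\mathbb Z\times\dots\times\mathbb Z/m_r\mathbb Z\longrightarrow\Gamma/\Lambda,$$
and it suffices to show that it is injective.

Suppose that the classes of ${\bf p}$ and ${\bf p}+{\bf d}$ have the same image. After adding a suitable multiple of $m_j$ to each $d_j$, we may assume that ${\bf y}({\bf p}+{\bf d})-{\bf y}({\bf p})\in L$. Let ${\bf m}=(m_0,\dots,m_r)$. Since ${\bf u}\in L$, the same holds with ${\bf d}+l{\bf m}$ in place of ${\bf d}$, for every $l\in\mathbb Z$.

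Replace ${\bf d}$ by ${\bf d}+l{\bf m}$, where $l$ is the least integer for which this vector is nonnegative. Then ${\bf d}-{\bf m}$ is not nonnegative, and (3) gives
$${\bf 0}\le{\bf d}\le{\bf m},\qquad{\bf d}\ne{\bf m}.$$
A run of at most $m_j$ consecutive letters of the $j$-th sequence contains each $i\in J_j$ at most $u_i$ times. Therefore ${\bf y}({\bf p}+{\bf d})-{\bf y}({\bf p})$ is an element of $L$ between ${\bf 0}$ and ${\bf u}$. The sum of its entries is $\sum_jd_j<\sum_jm_j$, so it differs from ${\bf u}$. As ${\bf u}$ is primitive, it is zero. Thus ${\bf d}={\bf 0}$, and the map is injective. $\square$

**Remark 2.5.** For $r=0$, inequality (1) says that a minimal zero-sum sequence in a finite abelian group $T$ has length at most $|T|$. For $r=1$ and $T=0$ it is the inequality of [9]: in a minimal zero-sum sequence of nonzero integers, the number of negative terms is at most the average of the positive terms.

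## 3. Cones over products of simplices

For a nonzero ${\bf u}\in L$ with arbitrary signs we define its *sign cone*
$$C_{\bf u}=\{{\bf y}\in L_{\mathbb R}:\ u_iy_i\ge0\text{ for all }i,\ \ y_i=0\text{ whenever }u_i=0\}.$$
It is pointed and contains ${\bf u}$ in its relative interior. We say that a pointed polyhedral cone is of *product type* if its cross-section is combinatorially equivalent to a product of simplices. Every nonzero face of such a cone is again of product type.

**Proposition 3.1.** *Let ${\bf u}\in L$ have positive entries and let $c\ge2$. Suppose that $C_{\bf u}$ is of product type and that the inequalities $y_i\ge0$ define $n$ distinct facets. Then ${\bf u}$ has a colouring, and the vectors $\varepsilon{\bf c}_\tau$ generate the extreme rays of $C_{\bf u}$.*

*Proof.* Let the cross-section be equivalent to a product of $s+1$ simplices of positive dimension. Each facet comes from one factor, which gives a partition $J_0,\dots,J_s$ of $[n]$. The product has dimension $n-s-1$, and this equals $c-1$. Hence $s=r$.

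A vertex of the product lies on all facets except one from each $J_j$. Thus the supports of the extreme rays are exactly the transversals. For a transversal $\tau$, the relations supported in $\tau$ form the line spanned by the corresponding ray. It follows that the numbers $D_j({\bf a}_{i_0},\dots,{\bf a}_{i_r})$ are nonzero and have a common sign $\varepsilon_\tau$.

If two transversals differ only in the $j$-th position, they have the same value of $D_j$, and hence the same sign. Any two transversals are joined by a sequence of such changes, so $\varepsilon_\tau$ does not depend on $\tau$. $\square$

**Theorem 3.2.** *Let ${\bf u}\in L$ be primitive and suppose that $C_{\bf u}$ is of product type. Then ${\bf u}$ is a convex combination of ${\bf 0}$ and of Cramer vectors of $L$ that lie in $C_{\bf u}$.*

*Proof.* After changing signs we may assume that ${\bf u}\ge{\bf 0}$. By Lemma 1.3 we may replace $L$ by $L\cap\mathbb Z^{\operatorname{supp}({\bf u})}$, so that all entries of ${\bf u}$ are positive. If $c=1$, then ${\bf u}$ generates $L$ and is itself a Cramer vector by Lemma 1.2(a).

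Let $c\ge2$. For each facet of $C_{\bf u}$ choose one coordinate that defines it, and let $F$ be the set of chosen coordinates. The cone $C_{\bf u}$ is pointed and is defined in $L_{\mathbb R}$ by the inequalities $y_i\geq0$, $i\in F$. Hence the projection $\pi:L_{\mathbb R}\to\mathbb R^F$ is injective and identifies $L\cap\mathbb N^n$ with $\pi(L)\cap\mathbb N^F$. In particular $\pi({\bf u})$ is primitive.

By Proposition 3.1 and Theorem 2.4, the vector $\pi({\bf u})$ is a convex combination of ${\bf 0}$ and of nonnegative Cramer vectors of $\pi(L)$. By Lemma 1.2(a) these have the form $\pm M_F{\bf z}_N$ with $N\subset F$. Their preimages $\pm M{\bf z}_N$ are Cramer vectors of $L$ lying in $C_{\bf u}$. $\square$

**Corollary 3.3.** *Let $x^{{\bf u}^+}-x^{{\bf u}^-}$ be a primitive binomial of $I_L$ whose sign cone is of product type.*

(a) *All of its exponents are at most $\Delta(L)$.*

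(b) *If $I_L$ is the homogeneous ideal of a projective toric variety $X$, then its degree is at most $\deg X$.*

*Proof.* The functions ${\bf y}\mapsto\max_i|y_i|$ and ${\bf y}\mapsto\sum_iy_i^+$ are convex and vanish at ${\bf 0}$. Apply Theorem 3.2 and Lemma 1.2. $\square$

Both bounds are attained by lattices of rank one.

**Remark 3.4.** Suppose that ${\bf u}$ has positive entries and that $C_{\bf u}$ is a cone over a pentagon, with $n=5$ and $r=2$. A colouring would have classes of sizes $(3,1,1)$ or $(2,2,1)$. Its transversals would be supports of extreme rays, so they would give a cycle of length three or four in the graph of the pentagon. Hence no colouring exists. We make no claim about such cones.

## 4. Ehrhart rings of rational polytopes

Let
$$Q=\{{\bf z}\in\mathbb R^d:\ H{\bf z}\le{\bf h}\}$$
be a polytope of dimension $d\ge1$, where $H$ and ${\bf h}$ are integral and there is exactly one inequality for each facet. The *Ehrhart ring* of $Q$ is the monoid algebra of
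$$\{({\bf z},t)\in\mathbb Z^d\times\mathbb N:\ {\bf z}\in tQ\},$$
graded by $t$. If $Q$ is simple and ${\bf v}$ is a vertex, we let $H_{\bf v}$ be the square submatrix formed by the rows of the facets through ${\bf v}$. We set
$$\delta=\max_{\bf v}|\det H_{\bf v}|.$$
Only the minors at the vertices enter this definition.

**Theorem 4.1.** *If $Q$ is combinatorially equivalent to a product of simplices, then its Ehrhart ring is generated in degrees at most $\delta$.*

*Proof.* Let $M=(-H\,|\,{\bf h})$ and $L=M\mathbb Z^{d+1}$. The matrix $M$ has rank $d+1$ and identifies the monoid above with $L\cap\mathbb N^n$. An irreducible element $({\bf z},t)$ corresponds to a primitive vector ${\bf u}\ge{\bf 0}$. Its sign cone is a face of the cone over $Q$, so it is of product type. By Theorem 3.2 and Lemma 1.2(a), the point $({\bf z},t)$ is a convex combination of ${\bf 0}$ and of nonzero vectors $\pm{\bf z}_N$ that lie in the cone over $Q$.

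Such a vector satisfies $d$ linearly independent facet inequalities with equality. It therefore lies on the ray over a vertex ${\bf v}$. Since $Q$ is simple, $N$ is the set of facets through ${\bf v}$. The last coordinate of ${\bf z}_N$ is $\pm\det H_{\bf v}$, and so $t\le\delta$. $\square$

The case $\delta=1$ is the normality of smooth polytopes of this combinatorial type. We do not claim this case as new: see [2] for two factors and [8] for cubes. The last example shows that the bound cannot be improved for any $\delta\geq 2$ or any product type.

**Example 4.2.** Let $\delta\ge2$ and let $Q$ be the product of the simplex
$$\{{\bf z}\in\mathbb R^e:\ \delta z_1\ge1,\ z_2,\dots,z_e\ge0,\ z_1+\dots+z_e\le1\}$$
with any number of standard simplices. The determinants at the vertices have absolute value $1$ or $\delta$. The first nonzero lattice point on the ray over a vertex with $z_1=1/\delta$ has degree $\delta$. It is irreducible because the ray is extreme, so the Ehrhart ring has a minimal generator of degree $\delta$.
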